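# Label Cover: Worst-Case versus Random Instances

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well *Label Cover* (a.k.a. *projection games*) can be approximated in polynomial time when the instance is satisfiable and the alphabet is part of the input. Let $N$ be the number of vertices times the number of labels. Chlamtáč, Manurangsi, Moshkovitz, and Vijayaraghavan (2017) proposed the *log-density threshold* $N^{3-2\sqrt2}\approx N^{0.1716}$ as the right approximation ratio, and they attained it, up to a factor $N^\epsilon$, on random constraint graphs. Their worst-case ratio, roughly $N^{0.233}$, is the best that we know of in the literature.

We give a deterministic polynomial-time $N^{0.177}$-approximation algorithm for every satisfiable instance, even with edge weights. This removes more than 90% of the gap between the two exponents, though it does not reach the threshold. The algorithm rounds a constant level of the Sherali–Adams hierarchy. Its analysis uses no expansion property of the graph. It shows that, wherever the rounding fails, the entropy of the vertices and the entropy of their labels obey a system of linear inequalities, and that this system forces the instance to be large.

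## 1 Introduction

*Label Cover* is the starting point of many optimal inapproximability results. An instance consists of a bipartite graph whose vertices must be labeled from a finite alphabet. Each edge carries a *projection*, which prescribes the label of its right endpoint as a function of the label of its left endpoint. The goal is to satisfy as many edges as possible.

Even when all the edges can be satisfied, it is NP-hard to satisfy any fixed positive fraction of them, provided the alphabet is large enough (Arora et al., 1998; Raz, 1998). The Projection Games Conjecture (Moshkovitz, 2015) predicts that this remains true for a fraction $N^{-c}$, where $N$ is the size of the instance and $c>0$ is a constant. Approximation algorithms tell us how large $c$ can be, and thus how strong a gap reductions from Label Cover can start from.

Chlamtáč et al. (2017) suggested a precise answer. They studied random instances with a planted labeling and located the point at which local algorithms stop working. It corresponds to the exponent $3-2\sqrt2\approx0.1716$. They matched this exponent when the graph is random, or expanding, and the projections are arbitrary. On general graphs they obtained an exponent of roughly $0.233$. This left open whether arbitrary graphs are substantially harder than random ones.

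In this paper, we show that any such additional difficulty is small. The worst-case exponent exceeds the log-density threshold by less than $0.0055$.

### 1.1 Original Contributions

Our main result is a deterministic polynomial-time algorithm that satisfies at least an $N^{-0.177}$ fraction of the edges of any satisfiable instance (Theorem 1). In particular, unless P = NP, the constant $c$ above is at most $0.177$.

After the definitions in Section 2, we describe the algorithm in Section 3. It solves a linear programming relaxation, conditions on the labels of constantly many vertices, labels a dense subgraph, and repeats. The work lies in showing that a good conditioning always exists.

In Section 4, we assume that it does not, and we pass to a limit of counterexamples. There, every random tuple of vertices has two entropies, one for the identity of the vertices and one for their labels. The failure of the algorithm becomes a single inequality between them.

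In Section 5, we derive a contradiction. We gradually reveal information about a random left vertex, always preferring the most label entropy per unit of vertex entropy. We stop just before the revealed information has used up the density loss that the algorithm can afford. Up to that point, each bit learned about a right label must be paid for twice. After that point, the stopping rule bounds the vertex entropy that is consumed by revealing a vertex at distance two, and three such vertices suffice.

We stress three limitations. We do not attain the exponent $3-2\sqrt2$. We only treat satisfiable instances. Finally, the level of the relaxation is an absolute constant obtained by compactness, so we give no explicit bound on the degree of the running time.

### 1.2 Related Works

Peleg (2007) gave an $O(N^{1/2})$-approximation for Label Cover, and Charikar, Hajiaghayi, and Karloff (2011) improved the ratio to $O(N^{1/3})$. Both results apply to unsatisfiable instances as well. For satisfiable instances, Manurangsi and Moshkovitz (2017) obtained $O(N^{1/4})$.

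The work closest to ours is that of Chlamtáč et al. (2017). Besides the two algorithms mentioned above, they prove polynomial integrality gaps for $N^{\Omega(1)}$ rounds of the Lasserre hierarchy. They build on the log-density method, introduced by Bhaskara et al. (2010) for Densest $k$-Subgraph. Revealing vertices at distance two, as we do in Section 5.3, is the entropic counterpart of the caterpillar constructions in these two papers.

On the hardness side, recent work concerns constant gaps for restricted projections (see, *e.g.*, Fei, Minzer, and Wang, 2026). It does not address the polynomial regime that we study.

Several of our tools come from elsewhere. Conditioning a hierarchy solution with entropy as a potential is due to Barak, Raghavendra, and Steurer (2011) and Raghavendra and Tan (2012). Manurangsi and Raghavendra (2017) use it with Sherali–Adams on dense instances. Splitting a distribution into nearly uniform parts is standard (Alon et al., 2007), and conditionally independent copies go back to the copy lemma of Zhang and Yeung (1998). The trade-off that we optimize resembles the conditional entropy bound of Witsenhausen and Wyner (1975). Testing the optimizer of an entropic functional against copies of itself is a known strategy, used for instance by Geng and Nair (2014) and by Gowers, Green, Manners, and Tao (2025).

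## 2 Preliminaries

Section 2.1 defines the problem, Section 2.2 introduces the relaxation, and Section 2.3 fixes the notation for information inequalities. Logarithms are in base 2.

### 2.1 The Label Cover Problem

An instance consists of a bipartite graph $(L,R,E)$, an alphabet $\Sigma$, and a map $\phi_e:\Sigma\to\Sigma$ for each edge $e\in E$. Edges have positive rational weights, and parallel edges are allowed. A labeling $\sigma:L\cup R\to\Sigma$ *satisfies* an edge $e=(u,v)$, with $u\in L$ and $v\in R$, if $\phi_e(\sigma(u))=\sigma(v)$. The instance is *satisfiable* if some labeling satisfies every edge. Its *size* is $(|L|+|R|)\,|\Sigma|$.

The *volume* $\mathrm{vol}(S)$ of a set $S$ of vertices is the sum of their weighted degrees.

### 2.2 Local Distributions

A *level-$t$ solution* (Sherali and Adams, 1990) gives, for each set $S$ of at most $t$ vertices, a distribution over the labelings of $S$ that satisfy all the edges inside $S$. Any two of these distributions must agree on their common vertices.

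For fixed $t$, this is a linear program of polynomial size, and it is feasible whenever the instance is satisfiable. A level-$t$ solution remains one after deleting vertices.

We let $h(S)$ be the Shannon entropy of the labels of $S$. On sets of size at most $t$, the function $h$ is monotone and submodular. Moreover, $h(\{u,v\})=h(\{u\})$ for every edge $(u,v)$.

A *seed* is a pair $(T,\alpha)$, where $T$ is a set of at most $t-2$ vertices and $\alpha$ is a labeling of $T$ with positive probability. Given a seed, label every vertex independently according to its marginal conditioned on $\alpha$. The *density* of a set $S$ of positive volume is the expected weight of the satisfied edges inside $S$, divided by $\mathrm{vol}(S)$.

### 2.3 Information Inequalities

A *polymatroid* is a monotone submodular set function $F$ with $F(\emptyset)=0$. We write unions by juxtaposition or with commas, and we let
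$$F(X\mid Z):=F(XZ)-F(Z),\qquad I_F(X;Y\mid Z):=F(X\mid Z)-F(X\mid YZ).$$
These quantities are non-negative and obey the usual chain rules. We use no other property of them.

## 3 The Algorithm

In the rest of the paper, we let $\lambda:=0.177$. Notice that $1/\lambda<5.65$.

**Theorem 1.** *There is a deterministic polynomial-time algorithm that, given a satisfiable Label Cover instance of size $N$, returns a labeling that satisfies at least an $N^{-\lambda}$ fraction of the total edge weight.*

This follows from the next structural result, which we prove in Sections 4 and 5.

**Theorem 2.** *There are constants $t$ and $N_0$ with the following property. Let $N\ge N_0$, and consider any instance of size at most $N$ with at least one edge, together with any level-$t$ solution. Then, for some seed, some set of vertices has density at least $N^{-\lambda}$.*

*Proof of Theorem 1.* If $N<N_0$, we use exhaustive search. Otherwise, we compute a level-$t$ solution and repeat the following steps as long as edges remain. Volumes and densities refer to the remaining graph.

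1. For every seed, find a set of maximum density. Keep the best seed and its set $S$.
2. By the method of conditional expectations, label $S$ so that the satisfied weight inside $S$ is at least its expectation.
3. Delete $S$ and all the edges incident to it.

Vertices that are left at the end are labeled arbitrarily.

There are polynomially many seeds. For each of them, Step 1 is a densest subgraph problem with non-negative edge and vertex weights, which is solvable by parametric maximum flow (Gallo, Grigoriadis, and Tarjan, 1989).

By Theorem 2, each iteration satisfies weight at least $N^{-\lambda}\mathrm{vol}(S)$, while it deletes weight at most $\mathrm{vol}(S)$. Every edge is eventually deleted, so summing over the iterations gives the claim. ∎

## 4 The Structure of Hard Instances

Suppose that Theorem 2 is false. Then, for every $i\ge2$, there are a number $N_i\ge i$, an instance of size at most $N_i$, and a level-$i$ solution such that all the densities are below $N_i^{-\lambda}$. We normalize the total edge weight of each instance to 1.

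We fix a non-principal ultrafilter on the indices $i$ and take all limits along it, so that every bounded sequence converges. From now on we omit the index. We write $a\lesssim b$ if $a\le N^{o(1)}b$, uniformly over the points being considered.

Section 4.1 defines the two entropies, Section 4.2 expresses the absence of dense sets in terms of them, and Section 4.3 provides our main tool.

### 4.1 Configurations

A *configuration* is a random tuple of vertices $X=(X_1,\dots,X_r)$, one for each $i$, whose length $r$ does not depend on $i$. A configuration with law $\mu'$ is a *restriction* of one with law $\mu$ if $\mu'\lesssim\mu$ pointwise. This relation is transitive, and it passes to subtuples.

**Definition 1.** A configuration is *flat* if, for every subtuple $Y$, with law $\mu_Y$, it holds that $\max\mu_Y\lesssim1/|\mathrm{supp}\,\mu_Y|$ and that $h(Y)$ varies by $o(\log N)$ over the support of $\mu_Y$. In this case, we let
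$$P(Y):=\lim\frac{\log|\mathrm{supp}\,\mu_Y|}{\lambda\log N},\qquad Q(Y):=\lim\frac{h(Y)}{\lambda\log N}.$$

By flatness, $P(Y)$ is also the limit of the Shannon entropy of $Y$ divided by $\lambda\log N$. Hence $P$ and $Q$ are polymatroids on the coordinates of the configuration. We call them the *vertex entropy* and the *label entropy*, and we abbreviate $I_P$ to $I$.

The following routine lemma is proved in the Appendix.

**Lemma 1.**

1. *Every configuration has a flat restriction. It can be chosen so that each value in the support of each subtuple $Y$ has probability $N^{-\lambda P(Y)\pm o(1)}$ under the original law.*
2. *A flat subtuple remains flat in every restriction, with the same values of $P$ and $Q$.*
3. *If subtuples $X$ and $Y$ are independent given $Z$, then $I(X;Y\mid Z)=0$ in every flat restriction.*

Lemma 1 gives us the following operation. Let $Y$ and $C$ be subtuples of a flat configuration. To *copy $Y$ over $C$*, we sample $Y'$ from the law of $Y$ given $C$, independently of everything else, and we take a flat restriction of the result. Then:

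- the old coordinates keep their values of $P$ and $Q$;
- $(C,Y')$ is a restriction of the original $(C,Y)$, so it has the same values of $P$ and $Q$;
- $I(Y';X\mid C)=0$, where $X$ denotes all the old coordinates.

Next, draw an edge of the graph according to its weight, and apply Lemma 1(1) to its two endpoints. We call *edge* any pair of coordinates $(u,v)$ that is a restriction of this fixed flat pair. The numbers
$$\kappa:=P(u),\qquad J:=Q(u)$$
are the same for all edges, and $Q(v\mid u)=0$. Since the instance has size at most $N$, we have
$$\kappa+J\le1/\lambda<5.65.\tag{1}$$
Our goal is to contradict (1).

### 4.2 The Absence of Dense Sets

Conditioning on a tuple $T$ has two effects. It lowers the uncertainty about the label of $v$, but it also confines us to a subgraph with smaller degrees. The next lemma says that the two losses always add up to at least 1.

**Lemma 2.** *If a flat configuration contains an edge $(u,v)$ and a tuple $T$, then*
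$$Q(v\mid T)+\max\{I(T;v\mid u),\,I(T;u\mid v)\}\ge1.$$

*Proof.* For each value $T_0$ in the support of $T$, let $S(T_0)$ be the set of vertices that occur as $u$ or as $v$ together with $T_0$. Draw a labeling $\alpha$ of $T_0$ from the local distribution.

Let $(u_0,v_0,T_0)$ be in the support, and consider an edge of the graph between $u_0$ and $v_0$. Given $\alpha$, the projection of the label of $u_0$ has the same law as the label of $v_0$. Thus, independent sampling satisfies the edge with probability equal to the collision probability of that law, which is at least $2^{-H}$, where $H$ is its entropy. By Jensen's inequality, the average of this probability over $\alpha$ is at least
$$2^{-(h(T_0v_0)-h(T_0))}\gtrsim N^{-\lambda Q(v\mid T)}.$$

By Lemma 1(1), the total weight between $u_0$ and $v_0$ is $N^{-\lambda P(uv)\pm o(1)}$, and their weighted degrees are $N^{-\lambda P(u)\pm o(1)}$ and $N^{-\lambda P(v)\pm o(1)}$. We now sum over $T_0$ and average over $\alpha$. The expected satisfied weight inside the sets $S(T_0)$ is
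$$\gtrsim N^{\lambda\left(P(uvT)-P(uv)-Q(v\mid T)\right)},$$
while their total volume is
$$\lesssim N^{\lambda(P(uT)-P(u))}+N^{\lambda(P(vT)-P(v))}.$$
For some seed $(T_0,\alpha)$, the density of $S(T_0)$ is at least the ratio between these two totals. By assumption, that density is below $N^{-\lambda}$. Comparing the exponents gives the statement. ∎

In particular, the choice $T=u$ shows that
$$P(u\mid v)\ge1.\tag{2}$$

### 4.3 Probes

A probe is side information that concerns only the left endpoint of an edge.

**Definition 2.** A *probe* is a flat configuration $(u,v,U)$ in which $(u,v)$ is an edge and $I(U;v\mid u)=0$. We denote it simply by $U$. Its parameters are
$$p(U):=I(U;u),\qquad g(U):=I_Q(U;u),\qquad q(U):=Q(v\mid U),$$
$$y(U):=I(U;u\mid v),\qquad z(U):=I(U;v).$$

We think of $p$ as the *cost* of the probe and of $g$ as its *gain*. The chain rule gives $p=y+z$. Moreover, $p\le\kappa$ and $g\le J$. Lemma 2 with $T=U$ gives
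$$y(U)\ge1-q(U).\tag{3}$$

An *extension* of $U$ is a probe $(u,v,U,Z)$ whose subtuple $(u,v,U)$ is a restriction of the original probe. When passing to an extension, $q$ cannot increase and the other four parameters cannot decrease.

**Observation 1.** *Suppose that a flat configuration contains a restriction of a probe $(u,v,U)$, together with any tuple $Z$. Then $U$ has an extension that increases the cost by $I(Z;u\mid U)$ and the gain by $I_Q(Z;u\mid U)$.*

*Proof.* Copy $v$ over $(u,U)$, obtaining $v'$. Then $I(UZ;v'\mid u)=I(U;v'\mid u)+I(Z;v'\mid uU)=0$, so $(u,v',U,Z)$ is the desired extension. ∎

We fix a small $\delta>0$ such that $1/\delta$ is an integer, and we let $\epsilon:=\delta^4$. For $c>0$, a probe $A$ is *$c$-stable* if every extension $W$ of $A$ satisfies
$$g(W)-g(A)\le c\,\big(p(W)-p(A)\big)+\epsilon.$$

The next lemma is obtained by moving a probe to another neighbor of $v$. Stability prevents this from being too cheap.

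**Lemma 3.** *Let $A$ be a $c$-stable probe, let $W$ be an extension of $A$, and let $\xi:=(q(A)-q(W)-\epsilon)/c$. Then:*

- *(a) $z(W)\ge z(A)+\xi$.*
- *(b) If $y(A)<1-q(W)$, then $z(W)\ge z(A)+1-q(W)+\xi$.*
- *(c) $z(W)\ge1-q(W)+\xi$.*
- *(d) If $y(A)<1$, then $W$ has an extension $W^+$ such that*
$$g(W^+)\ge g(W)+q(W),\qquad p(W^+)\le p(W)+\kappa-2-z(A)-\xi.$$

*Proof.* Write $W=(A,Z)$, and copy $(u,Z)$ over $(v,A)$, obtaining $(u',Z')$. Thus $(u',v,A,Z')$ is a restriction of the probe $W$. Let $\pi:=I(Z';u\mid A)$.

Since $Q(v\mid u)=0$, we have
$$I_Q(Z';u\mid A)\ge I_Q(Z';v\mid A)=q(A)-q(W).$$
By Observation 1 and the stability of $A$, it follows that $\pi\ge\xi$.

**Parts (a) and (b).** Let $T:=(A,Z')$. Since $I(Z';u\mid vA)=0$ and $I(A;v\mid u)=0$, we get
$$Q(v\mid T)=q(W),\qquad I(T;u\mid v)=y(A),$$
$$I(T;v\mid u)=I(Z';uv\mid A)-\pi=z(W)-z(A)-\pi.$$
The last quantity is non-negative, which proves (a). If $y(A)+q(W)<1$, then Lemma 2 forces it to be at least $1-q(W)$, which proves (b).

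**Part (d).** Apply Lemma 2 to the edge $(u',v)$ and to the tuple $T:=(A,u)$. Here $Q(v\mid T)=0$ and $I(T;u'\mid v)=y(A)<1$. Therefore,
$$1\le I(T;v\mid u')=I(u;v\mid u'A).$$
Moreover, $I(u;v\mid A)=I(u;v)-z(A)\le\kappa-1-z(A)$, by (2). Since $I(u;u'\mid vA)=0$, we obtain
$$I(u;u'\mid A)=I(u;v\mid A)-I(u;v\mid u'A)\le\kappa-2-z(A).$$

Now we use $u$ as additional information for the probe $(u',v,A,Z')$. We have
$$I(u;Z'\mid u'A)\le I(v;Z'\mid u'A)+I(u;Z'\mid u'vA)=0,$$
so the additional cost is
$$I(u;u'\mid AZ')=I(u;u'\mid A)-\pi\le\kappa-2-z(A)-\xi.$$
Since $Q(v\mid u)=Q(v\mid u')=0$, the additional gain is
$$I_Q(u;u'\mid AZ')\ge Q(v\mid AZ')=q(W).$$
Observation 1 gives $W^+$.

**Part (c).** Start again from $(u,v,W)$, and copy $W$ over $v$ alone, obtaining $W''$. Let $\pi_0:=I(W'';u)$. Then $I(W'';u\mid v)=0$ and $I(W'';v\mid u)=z(W)-\pi_0$, so Lemma 2 gives
$$z(W)-\pi_0\ge1-q(W).$$
It remains to show that $\pi_0\ge\xi$. We have $I(W'';A\mid u)\le I(v;A\mid u)+I(W'';A\mid uv)=0$, and thus $I(W'';u\mid A)\le\pi_0$. On the other hand,
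$$I_Q(W'';u\mid A)\ge q(A)-Q(v\mid AW'')\ge q(A)-q(W).$$
The claim follows from Observation 1 and the stability of $A$. ∎

## 5 The Size of Hard Instances

In this section, we prove that $\kappa+J\ge5.65-O(\delta)$. All the constants hidden in $O(\delta)$ are absolute. Section 5.1 builds a chain of probes and selects the step at which $y$ reaches 1. Sections 5.2 and 5.3 analyze what happens before and after that step, and Section 5.4 combines the two bounds.

### 5.1 A Chain of Stable Probes

Let $M:=\delta^{-2}-1$, and let $c_j:=1/\delta-j\delta$ for $j=0,\dots,M+1$. Thus $c_M=\delta$ and $c_{M+1}=0$.

Let $U_{-1}$ be the empty probe. For $j=0,\dots,M$, let $U_j$ be an extension of $U_{j-1}$ whose value $g-c_jp$ is within $\epsilon$ of the supremum over all the extensions of $U_{j-1}$, and is no smaller than that of $U_{j-1}$ itself. Finally, let $U_{M+1}:=(U_M,u)$.

We write $p_j,g_j,y_j,z_j,q_j$ for the parameters of $U_j$. By construction, $U_j$ is $c_j$-stable for $0\le j\le M$, and
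$$g_j-g_{j-1}\ge c_j\,(p_j-p_{j-1})\qquad\text{for }0\le j\le M+1.\tag{4}$$
In particular, $y_0\le p_0\le\delta J=O(\delta)$, whereas $y_{M+1}=P(u\mid v)\ge1$ by (2).

Let $m$ be the last index such that $y_m<1$. We define
$$A:=U_m,\qquad B:=U_{m+1},\qquad\theta:=c_m,\qquad b:=1/\theta.$$
From now on, $g,y,z,q$ without a subscript or an argument are the parameters of $A$, and
$$s:=\max\{0,1-q\}\in[0,1].$$

We have $\theta\ge\delta$, so $b\epsilon\le\delta^3$. Moreover, (4) gives $J\ge g(B)\ge(\theta-\delta)\,p(B)\ge\theta-\delta$, so $\theta=O(1)$.

### 5.2 Before the Threshold

The probe $A$ may have already revealed an amount $s$ of the label of $v$. We show that this is expensive. The value of $z$ must cover both a term that depends on the slopes $c_j$ and, by Lemma 3(b), a further amount $s$.

**Lemma 4.** *It holds that*
$$g-\theta y+z\ge(4-\theta)\,s-O(\delta).\tag{5}$$
*Moreover, for every $\tau\in[0,1]$ and $\Lambda:=1+\theta-\tau$,*
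$$g-\theta y+(1-\tau)z\ge\big(\Lambda+2\sqrt\Lambda-\theta\big)\,s-O(\delta).\tag{6}$$

*Proof.* By (4), $g\ge\theta(y+z)$. Hence, if $s\le y_0=O(\delta)$, both claims hold because their left-hand sides are non-negative. So, assume that $s>y_0$, which implies $s=1-q$.

Let $s_j:=\max\{0,1-q_j\}$. This sequence is non-decreasing, and $s_j\le y_j$ by (3). Let $r$ be the last index such that $y_r<s$. Since $y_m\ge s$, we have $r<m$. Define
$$\Delta_j:=s_{j+1}-s_j\quad\text{for }0\le j<r,\qquad\Delta_r:=s-s_r.$$
These numbers are non-negative, and their sum is $s-s_0=s-O(\delta)$.

**A bound on $z$.** Lemma 3(a), applied to consecutive probes, gives
$$z_{j+1}-z_j\ge(s_{j+1}-s_j-\epsilon)/c_j\qquad\text{for }0\le j<m.\tag{7}$$
Since $y_r<1-q$, Lemma 3(b) applies to $U_r$ and its extension $A$. It gives
$$z-z_r\ge s+(\Delta_r-\epsilon)/c_r.$$
We add (7) for $j<r$. There are at most $\delta^{-2}$ error terms, each of them at most $\delta^3$. Therefore,
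$$z\ge s+\sum_{j\le r}\frac{\Delta_j}{c_j}-O(\delta).\tag{8}$$

**A bound on $g$.** Since $c_{j+1}=c_j-\delta$, summing (4) gives $g\ge G_y+G_z-\delta\kappa$, where
$$G_y:=c_0y_0+\sum_{0\le j<m}c_j(y_{j+1}-y_j),\qquad G_z:=c_0z_0+\sum_{0\le j<m}c_j(z_{j+1}-z_j).$$
All the slopes in these sums are at least $\theta$, so $G_z\ge\theta z$. By (7), we also have $G_z\ge s-O(\delta)$.

As for $G_y$, summation by parts gives
$$G_y-\theta y=\sum_{l=1}^m(c_{l-1}-c_l)\,y_l.$$
We have $y_l\ge s_l$ for $l\le r$, and $y_l\ge s$ for $l>r$. In both cases, $y_l\ge\sum_{j<l,\;j\le r}\Delta_j$. Exchanging the two sums yields $G_y-\theta y\ge\sum_{j\le r}(c_j-\theta)\Delta_j$. Therefore,
$$g-\theta y\ge\max\{s,\theta z\}+\sum_{j\le r}(c_j-\theta)\Delta_j-O(\delta).\tag{9}$$

**Conclusion.** To get (5), take the term $s$ in the maximum of (9), add (8), and use $c_j+1/c_j\ge2$. To get (6), take the term $\theta z$ instead. The total coefficient of $z$ then becomes $\Lambda$. Apply (8), and use $c_j+\Lambda/c_j\ge2\sqrt\Lambda$. ∎

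### 5.3 After the Threshold

We now apply Lemma 3(d) three times, starting from $B$. Each application gains all the label entropy that is still missing at $v$, and Lemma 3(c) prevents that amount from vanishing too early. Define
$$\tau^\star(b):=\begin{cases}\dfrac{2}{2+b}&\text{if }b\le\sqrt2,\\[2ex]\dfrac{2+b}{(1+b)^2}&\text{if }b>\sqrt2.\end{cases}$$
In both cases, $\tau^\star(b)\le\min\{1,\theta\}$.

**Lemma 5.** *For every $\tau\in[0,\tau^\star(b)]$, it holds that*
$$\kappa+J\ge2+\theta+\tau+(1+b)(1-s)+\big[g-\theta y+(1-\tau)z\big]-O(\delta).$$

*Proof.* All the inequalities in this proof hold up to an additive $O(\delta)$, which we omit. Define $D$ by
$$\kappa=2+z+bq+D.\tag{10}$$
Since $A$ is $\theta$-stable and $y(A)<1$, Lemma 3(d) gives, for every extension $W$ of $A$,
$$g(W^+)\ge g(W)+q(W),\qquad p(W^+)\le p(W)+b\,q(W)+D.\tag{11}$$
For $W=A$, comparing (11) with the stability of $A$ shows that $D\ge0$.

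Let $W_0:=B$, and let $W_{k+1}:=W_k^+$ for $k=0,1,2$. Write $a_k:=q(W_k)$. All these probes extend $B$, so $y(W_k)\ge1$. Together with Lemma 3(c), this gives
$$p(W_k)\ge2+bq-(1+b)\,a_k.\tag{12}$$

Let $w:=p(B)-z-b(q-a_0)$. By Lemma 3(a), $w\ge y(B)\ge1$. By (11),
$$p(W_1)\le w+z+bq+D,\qquad p(W_2)\le w+z+bq+2D+b\,a_1.$$
Comparing these two bounds with (12), we obtain
$$D+(1+b)\,a_1\ge2-w-z,\tag{13}$$
$$2D+b\,a_1+(1+b)\,a_2\ge2-w-z.\tag{14}$$

We multiply (13) and (14), respectively, by
$$\frac{2-b}{2+b}\ \text{ and }\ \frac{b}{2+b}\quad\text{if }b\le\sqrt2,\qquad\qquad\frac1{(1+b)^2}\ \text{ and }\ \frac1{1+b}\quad\text{if }b>\sqrt2,$$
and we add them up. In both cases, the multipliers sum to $\tau^\star(b)$, and each of $D$, $a_1$, and $a_2$ gets a coefficient of at most 1. Since these three quantities are non-negative, scaling the multipliers down gives
$$D+a_1+a_2\ge\tau\,(2-w-z).\tag{15}$$

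Next, (4) and the definition of $w$ imply
$$g(B)\ge g+\theta\,\big(p(B)-y-z\big)=g-\theta y+\theta w+q-a_0.$$
Thus, by (11),
$$J\ge g(W_3)\ge g(B)+a_0+a_1+a_2\ge g-\theta y+\theta w+q+a_1+a_2.$$
Adding (10) and using (15), we get
$$\kappa+J\ge2+(1+b)\,q+\big[g-\theta y+(1-\tau)z\big]+2\tau+(\theta-\tau)\,w.$$
The statement follows from $\theta\ge\tau$, $w\ge1$, and $q\ge1-s$. ∎

### 5.4 Proof of Theorem 2

We need the following elementary fact, which is verified in the Appendix.

**Lemma 6.** *For every $b>0$, it holds that $b+1/b+\tau^\star(b)\ge2.65$.*

*Proof of Theorem 2.* We distinguish two cases.

**First case: $b+\theta\ge2.65$.** Lemma 5 with $\tau=0$, together with (5), gives
$$\kappa+J\ge(1-s)(3+b+\theta)+6s-O(\delta)\ge5.65-O(\delta).$$

**Second case: $b+\theta<2.65$.** Since $0.45+1/0.45>2.65$, we have $\theta>0.45$. Let $\tau:=2.65-b-\theta$, which lies in $[0,\tau^\star(b)]$ by Lemma 6. Then $\Lambda=b+2\theta-1.65$. Lemma 5 and (6) give
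$$\kappa+J\ge(1-s)\,(3+b+\theta+\tau)+s\,\big(3+\theta+2\sqrt\Lambda\big)-O(\delta).$$
The coefficient of $1-s$ equals $5.65$. The coefficient of $s$ is larger:

- if $\theta\ge1/2$, then $b+2\theta\ge2\sqrt2$, so $\Lambda>1.17$ and $3+\theta+2\sqrt\Lambda>5.66$;
- if $\theta<1/2$, then $b+2\theta>3$, so $\Lambda>1.35$ and $3+\theta+2\sqrt\Lambda>5.77$.

In both cases, $\kappa+J\ge5.65-O(\delta)$. The numbers $\kappa$ and $J$ do not depend on $\delta$, so $\kappa+J\ge5.65$. This contradicts (1). ∎

## 6 Discussion

We have shown that satisfiable Label Cover can be approximated within $N^{0.177}$ on every graph, compared with $N^{0.1716}$ on random ones. Whether the two exponents coincide remains open.

Our proof indicates where the remaining difference comes from. When $s=0$, Lemma 5 bounds $\kappa+J$ from below by $3+1/\theta+\theta+\tau^\star$. If $\tau^\star$ could be replaced by $\theta$, this expression would become $3+1/\theta+2\theta$, whose minimum is $3+2\sqrt2$, the reciprocal of the log-density exponent. The obstacle is the quantity $D$ in (11). It is vertex entropy that a neighbor at distance two may consume with no return in label entropy. We may lose it each time that we reveal such a neighbor, while it contributes to $\kappa$ only once.

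It would also be interesting to find an explicit, small level of the hierarchy that achieves our guarantee, and to extend the result to instances that are far from satisfiable.

## A Proofs Omitted from Sections 4 and 5

*Proof of Lemma 1.*

**Part 1.** Let $\mu$ be the law of a configuration of length $r$. Discard the tuples of probability less than $N^{-r}/2$, whose total mass is at most $1/2$. Classify the remaining tuples according to the values of $\lfloor-\log\mu_Y(Y)\rfloor$ and $\lfloor h(Y)\rfloor$, for all the subtuples $Y$. Each of these values has $O(\log N)$ possibilities. Hence, some class has mass at least $1/K$, where $K=(\log N)^{O(1)}$.

Let $\mu'$ be $\mu$ conditioned on that class, so that $\mu'\le K\mu$. Fix a subtuple $Y$, and let $j$ be the common value of $\lfloor-\log\mu_Y(Y)\rfloor$ on the class. Then
$$\max\mu'_Y\le K2^{-j},\qquad 2^j/K\le|\mathrm{supp}\,\mu'_Y|\le2^{j+1}.$$
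Moreover, $h(Y)$ varies by at most 1 on the support. This proves both flatness and the claim on the original probabilities.

**Part 2.** Let $Y$ be a subtuple of a flat configuration, and let $\mu'_Y\lesssim\mu_Y$. Then
$$\frac1{|\mathrm{supp}\,\mu'_Y|}\le\max\mu'_Y\lesssim\max\mu_Y\lesssim\frac1{|\mathrm{supp}\,\mu_Y|}\le\frac1{|\mathrm{supp}\,\mu'_Y|}.$$
Thus the first flatness condition and the value $P(Y)$ are preserved. The second condition and the value $Q(Y)$ are preserved because the support can only shrink.

**Part 3.** The conditional mutual information of $X$ and $Y$ given $Z$ under $\mu'$ equals the minimum Kullback–Leibler divergence of $\mu'_{XYZ}$ from a law under which $X$ and $Y$ are independent given $Z$. The law $\mu_{XYZ}$ is one of those, and the divergence from it is $o(\log N)$, since $\mu'\lesssim\mu$. ∎

*Proof of Lemma 6.* For $b\le\sqrt2$, after multiplying by $b(2+b)$, the claim reads $b^3-0.65\,b^2-2.3\,b+2\ge0$. It follows from the identity
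$$b^3-0.65\,b^2-2.3\,b+2=(b-1.12)^2(b+1.59)+0.0072\,b+0.005504.$$
The two formulas for $\tau^\star$ agree at $b=\sqrt2$. For $b\ge\sqrt2$, the derivative of $b+1/b+\tau^\star(b)$ is
$$1-\frac1{b^2}-\frac1{(1+b)^2}-\frac2{(1+b)^3}\ge1-0.5-0.18-0.15>0.$$
Hence the bound extends to all $b>\sqrt2$. ∎
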